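# Convergence of a multilevel Monte Carlo method for all polynomial stochastic differential equations with finite moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For stochastic differential equations (SDEs) with superlinearly growing coefficients and possibly degenerate noise, convergence rates of multilevel Monte Carlo methods are known under monotonicity conditions or under exponential moment conditions that replace them. We show that for polynomial coefficients neither is needed. Suppose that the solution has finite moments of all orders. Then, for every $\varepsilon>0$, the expectation of a path functional with polynomially growing local Lipschitz constant can be computed with $L^p$-error $O(N^{-1/2+\varepsilon})$ at cost $O(N^{1+\varepsilon})$. The exponent $1/2$ is optimal, and the method is explicit. We also obtain weak convergence of arbitrarily high order. In contrast, the multilevel Monte Carlo tamed Euler method can fail to have any polynomial rate in this class. The main tool is an estimate for Kolmogorov equations along the vector fields of the SDE whose constants are polynomial, rather than exponential, in the size of the state.

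## 1. Introduction

Fix $T\in(0,\infty)$ and $d,m\in\mathbb N$. On a filtered probability space satisfying the usual conditions, let $W$ be an $m$-dimensional standard Brownian motion and let $\xi$ be an $\mathcal F_0$-measurable random vector in $\mathbb R^d$. Let $\mu:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ have **polynomial** entries, and suppose that
$$
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=\xi, \tag{1}
$$
has a continuous adapted solution on $[0,T]$. It is unique because the coefficients are locally Lipschitz continuous. Write $\|v\|=\sup_{t\le T}|v_t|$. Our only further assumption on the equation is
$$
\mathbb E\|X\|^p<\infty\qquad\text{for all }p\in[1,\infty). \tag{2}
$$
The task is to compute $\mathbb E f(X)$, where $f:C([0,T],\mathbb R^d)\to\mathbb R$ satisfies, for some $c>0$,
$$
|f(v)-f(w)|\le c\,(1+\|v\|^c+\|w\|^c)\,\|v-w\|. \tag{3}
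$$
We charge one unit for an arithmetic operation, a comparison, a square root, or a draw of $\xi$ or from a fixed finite distribution. Evaluating $f$ at a polygon with $M$ segments costs $O(M)$.

Condition (2) holds, for example, if $\xi$ has all moments, $\sigma$ is affine and $\langle x,\mu(x)\rangle\le C(1+|x|^2)$. This covers the Lorenz equation and all Galerkin truncations of the Navier–Stokes equations, with additive or linear multiplicative noise of any strength. Many further polynomial models with moment bounds are collected in Hutzenthaler and Jentzen [14, Chapter 4].

For globally Lipschitz coefficients, the multilevel Monte Carlo method of Heinrich [12] and Giles [9] has order $\frac12-$ with respect to the cost. In the worst case over Lipschitz functionals this order cannot be improved, even for Brownian motion; see Creutzig et al. [5]. Hutzenthaler, Jentzen and Kloeden [16] showed that superlinear coefficients can make the multilevel Monte Carlo Euler method diverge almost surely. They recovered the order $\frac12-$ with a tamed Euler method when $\mu$ is globally one-sided Lipschitz and $\sigma$ is globally Lipschitz, and they called for the study of further modified methods.

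The one-sided Lipschitz condition excludes most nonlinear models in more than one dimension, including those just named. The perturbation theory of Hutzenthaler and Jentzen [15] gives rates beyond it, provided that the local monotonicity constant is controlled by exponential moments of the solution. For the Lorenz equation, [15] treats bounded noise. Dai and Wang [6] obtain higher orders in this framework. Milstein and Tretyakov [22] discard trajectories that leave a ball, but their error constant depends on the ball. Johnston [17] derives rates for such methods under monotonicity.

Hairer, Hutzenthaler and Jentzen [11] describe strong and weak rates without monotonicity as an open problem, and they identify an obstacle. For the polynomial equation
$$
dX^1=X^1X^2\,dt,\qquad dX^2=-(X^1)^2\,dt+X^2\,dW,
$$
which has bounded moments, the semigroup maps a smooth compactly supported function to one that is not locally Lipschitz continuous. Müller-Gronbach and Yaroslavtseva showed that smoothness and boundedness of the coefficients do not suffice for a polynomial worst-case quadrature rate [23]. They also showed that polynomially growing first derivatives do not suffice for a polynomial strong rate [24].

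Our main result is that for polynomial coefficients, condition (2) alone gives the optimal order up to an arbitrarily small loss. For every $\varepsilon>0$ and $p\ge2$, Theorem 6.1 provides explicit multilevel estimators $\mathcal A_N$, $N\in\{2,4,8,\dots\}$, with
$$
\operatorname{cost}(\mathcal A_N)\le CN^{1+\varepsilon},\qquad
\|\mathcal A_N-\mathbb Ef(X)\|_{L^p}\le CN^{-1/2+\varepsilon}. \tag{4}
$$
The error bound also holds almost surely with a random constant. To our knowledge, no polynomial rate of any size was previously known under (2) alone. By adding variables, the result extends to trigonometric, rational and similar coefficients (Corollary 6.2). Taming does not achieve (4): in an example satisfying (2), its error is at least $\exp(-13\sqrt{\ln N})$ (Theorem 2.1).

The degree of our method depends on $\varepsilon$, and we do not track the dependence of the constants on the dimension. The method approximates the law of $X$; it does not follow a prescribed Brownian path.

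We now describe the proof. By (2), the solution stays in a ball of radius $R=N^\eta$, with $\eta>0$ arbitrarily small, outside an event of negligible probability. Constants that are polynomial in $R$ are therefore harmless. Gronwall's lemma, however, produces constants of size $\exp(R^{C})$. We avoid them in three steps.

First, Hilbert's basis theorem shows that the Lie brackets of the vector fields of (1) span a finitely generated module. From this we deduce that the derivatives of a solution of the Kolmogorov equation *along these fields* obey bounds polynomial in $R$. Second, a cubature scheme that follows the flows of the fields involves no other derivatives. Errors in computing the flows may still be amplified by $\exp(R^C)$, but Taylor series make these errors exponentially small at polynomial cost. Third, the coarse path on each level is a subsample of the fine path. The level variances then depend only on the Hölder regularity of $X$, so no strong convergence rate is needed.

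Several ingredients are borrowed. Derivative bounds under a finite generation condition are due to Kusuoka and Stroock [20] and Kusuoka [19], for coefficients with bounded derivatives. Cubature on Wiener space and graded time grids come from Kusuoka [18] and Lyons and Victoir [21]. Our local estimate adapts the lifting and scaling methods of Rothschild and Stein [26] and Nagel, Stein and Wainger [25]; related charts appear in Street [27] and in Androulidakis, Mohsen and Yuncken [1]. For high-degree Taylor methods for polynomial ordinary differential equations see Bournez, Graça and Pouly [3]. Approximation in the sense of couplings was developed by Davie [7]. Subsampling is the usual level coupling for processes that can be simulated exactly (e.g., [10]), and a different multilevel construction for weak schemes is given in [2].

Section 2 contains the example for the tamed Euler method, and Section 3 the regularity estimate. Section 4 introduces the scheme and proves its weak order. Section 5 shows that it simulates the solution on a grid at almost linear cost. Section 6 proves (4).

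## 2. Slow convergence of the multilevel Monte Carlo tamed Euler method

In this section $T=1$, $d=4$, $m=1$, $\xi=0$ and
$$
\mu(x,y,z,w)=\bigl(1,\;2x,\;x^2-y+w^4z(1-z^2),\;0\bigr),\qquad \sigma=(0,0,0,1).
$$
The solution is $X_t=(t,t^2,0,W_t)$. Condition (2) also holds for every other deterministic initial value, because $x^2-y$ is conserved and the last term of the third drift component points inward for $|z|>1$. Let $\varphi(x,y,z,w)=z^2$, so that $\mathbb E\varphi(X_1)=0$.

The tamed Euler method of [16] with step $h=1/N$ is given by $\tilde Y_0=0$ and
$$
\tilde Y_{k+1}=\tilde Y_k+a_k\,\mu(\tilde Y_k)+\sigma\,(W_{(k+1)h}-W_{kh}),\qquad a_k=\frac{h}{1+h|\mu(\tilde Y_k)|}.
$$

**Theorem 2.1 (No polynomial rate for the tamed Euler method).** *For all sufficiently large $N\in\{2,4,8,\dots\}$,*
$$
\mathbb E\varphi(\tilde Y_N)-\mathbb E\varphi(X_1)\ge\exp\bigl(-13\sqrt{\ln N}\bigr).
$$
*The same lower bound holds for the mean absolute error of the multilevel Monte Carlo tamed Euler estimator whose finest level has $N$ steps.*

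*Proof.* Write $\tilde Y_k=(x_k,y_k,z_k,w_k)$. Then $w_k=W_{kh}$, $0\le x_k\le1$, and
$$
b_k:=x_k^2-y_k=\sum_{j<k}a_j^2\in[0,h].
$$
Moreover, $z_{k+1}=F_k(z_k)+a_kb_k$, where $F_k(z)=z+a_kw_k^4z(1-z^2)$.

Put $\lambda=(32\ln N)^{1/4}$ and let $\Omega_N$ be the event that $|W_t-3\lambda\min(t,\frac12)|\le\lambda/2$ for all $t\le1$. The Cameron–Martin formula and symmetry give, for large $N$,
$$
\mathbb P[\Omega_N]\ge e^{-9\lambda^2/4}\,\mathbb P[\|W\|\le\lambda/2]\ge4\exp\bigl(-13\sqrt{\ln N}\bigr).
$$

On $\Omega_N$ we have $|w_k|\le2\lambda$ for all $k$ and $w_k\ge\lambda$ for $k\ge N/2$. For large $N$, the map $F_k$ is therefore increasing on $[0,2]$ and satisfies $0\le F_k(z)\le\max(1,z)$ there. By induction, $0\le z_k\le1+kh^2\le2$. Hence $|\mu(\tilde Y_k)|\le4+96\lambda^4$ and $a_k\ge h/2$.

It follows that $z_2\ge a_1a_0^2\ge h^3/8$ and
$$
z_{k+1}\ge F_k\bigl(\min(z_k,\tfrac12)\bigr)\ge\bigl(1+\tfrac38hw_k^4\bigr)\min(z_k,\tfrac12).
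$$
For large $N$ we have $(1+\frac38h\lambda^4)^{N/2}\ge e^{\lambda^4/8}=N^4$. Thus $z_N\ge\min(\frac12,\frac N8)=\frac12$ on $\Omega_N$, which proves the first claim.

Since $|z_N|\le N$, the multilevel estimator is integrable. Its mean telescopes to $\mathbb E\varphi(\tilde Y_N)$, and Jensen's inequality gives the second claim. ∎

## 3. Regularity of the Kolmogorov equation along the vector fields

We return to general polynomial coefficients; condition (2) is not used in this section. Let $V_1,\dots,V_m$ be the columns of $\sigma$, and let $V_0=\mu-\frac12\sum_{i\ge1}(DV_i)V_i$ be the Stratonovich drift. We identify vector fields with first-order differential operators and set, on $\mathbb R\times\mathbb R^d$,
$$
A_0=\partial_t+V_0,\qquad A_i=V_i\quad(1\le i\le m),\qquad \mathcal L=A_0+\tfrac12\sum_{i=1}^mA_i^2 .
$$
The letter $0$ has weight $w_0=2$, and the letters $1,\dots,m$ have weight $w_i=1$. For a word $I=(i_1,\dots,i_k)$ in these letters, put $\|I\|=w_{i_1}+\dots+w_{i_k}$ and $A_I=A_{i_1}\cdots A_{i_k}$.

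**Theorem 3.1 (Interior estimate with polynomial constants).** *There are an integer $\kappa\ge\max(1,\deg V_0,\dots,\deg V_m)$, a number $c_0>0$ and, for each word $I$, a constant $C_I$ with the following property. Let $R\ge1$, $|x|\le R$, $t\in\mathbb R$ and $0<\delta\le c_0R^{-\kappa}$, and put*
$$
\mathcal D=[t-\delta^2,t+\delta^2]\times\{y:|y-x|\le1\}.
$$
*If $u$ is smooth near $\mathcal D$ and $\mathcal Lu=0$ on $\mathcal D$, then*
$$
|A_Iu(t,x)|\le C_I\,\delta^{-\|I\|}\sup_{\mathcal D}|u|. \tag{5}
$$

The operator $\mathcal L$ need not be hypoelliptic. We lift it to an operator that is, using the next two lemmas.

Let $\mathfrak f$ be the free real Lie algebra on $e_0,\dots,e_m$, graded by the weights above. The assignment $e_i\mapsto A_i$ extends to a homomorphism from $\mathfrak f$ to vector fields. For $s\ge2$, let $\mathfrak n$ be the nilpotent quotient of $\mathfrak f$ by the span of the elements of weight greater than $s$. Extend $e_0,\dots,e_m$ by iterated brackets to a basis $e_0,\dots,e_r$ of the part of weight at most $s$. Denote the weight of $e_j$ by $w_j$, its image by $A_j$, and the structure constants of $\mathfrak n$ by $\bar\alpha_{ij}^k$. Among $A_0,\dots,A_r$, only $A_0$ has a $\partial_t$-component.

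**Lemma 3.2 (Finite generation).** *For a suitable $s$ there are polynomials $\alpha_{ij}^k$ on $\mathbb R^d$ such that*
$$
[A_i,A_j]=\sum_{k=0}^r\alpha_{ij}^kA_k\qquad(0\le i,j\le r),
$$
*and $\alpha_{ij}^k=\bar\alpha_{ij}^k$ whenever $w_i+w_j\le s$.*

*Proof.* All iterated brackets of $A_0,\dots,A_m$ belong to $\mathbb R[x_1,\dots,x_d]^{1+d}$. By Hilbert's basis theorem, the submodule that they generate is generated by finitely many of them. Take $s\ge2$ at least as large as the weights of these generators. This gives the representation when $w_i+w_j>s$. When $w_i+w_j\le s$, the identity with the constants $\bar\alpha_{ij}^k$ already holds in $\mathfrak f$. ∎

Fix this $s$, and let $\kappa\ge1$ bound the degrees of all $A_j$ and $\alpha_{ij}^k$. Identify $\mathfrak n$ with $\mathbb R^{r+1}$ and let $\mathbb B$ be its open unit ball. The matrix
$$
\bar{\mathsf M}(z)=\int_0^1e^{-\tau\operatorname{ad}z}\,d\tau
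$$
is unipotent and polynomial in $z$. By the formula for the differential of the exponential map, $\bar A_i(z)=\bar{\mathsf M}(z)^{-1}e_i$ is the left-invariant field generated by $e_i$, written in exponential coordinates on the simply connected group of $\mathfrak n$. Since $e_0,\dots,e_m$ generate $\mathfrak n$, the brackets of $\bar A_0,\dots,\bar A_m$ of length at most $s$ span $\mathbb R^{r+1}$ at every point.

**Lemma 3.3 (Lifting).** *Let $R\ge1$, $|x|\le R$, and let $\lambda:=\delta R^\kappa$ be sufficiently small. Then there are a smooth map $\Theta:\mathbb B\to\mathcal D$ with $\Theta(0)=(t,x)$ and smooth fields $\tilde A_0,\dots,\tilde A_m$ on $\mathbb B$ such that*
$$
\tilde A_i(g\circ\Theta)=\delta^{w_i}(A_ig)\circ\Theta,\qquad \|\tilde A_i-\bar A_i\|_{C^\ell(\mathbb B)}\le C_\ell\lambda \tag{6}
$$
*for all smooth $g$ and all $\ell$. Neither the smallness threshold nor $C_\ell$ depends on $t,x,R,\delta$.*

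*Proof.* Put $A_j^\delta=\delta^{w_j}A_j$. Then
$$
[A_i^\delta,A_j^\delta]=\sum_k\alpha_{ij}^{\delta,k}A_k^\delta,\qquad \alpha_{ij}^{\delta,k}=\delta^{w_i+w_j-w_k}\alpha_{ij}^k .
$$
If $w_i+w_j\le s$, then $\alpha^{\delta,k}_{ij}=\bar\alpha_{ij}^k$, because $\bar\alpha_{ij}^k$ vanishes unless $w_k=w_i+w_j$. If $w_i+w_j>s$, then $\bar\alpha_{ij}^k=0$ and the exponent of $\delta$ is at least $1$. Since $|y|\le2R$ on $\mathcal D$, the fields $A_j^\delta$, the functions $\alpha_{ij}^{\delta,k}-\bar\alpha_{ij}^k$ and all their derivatives are bounded on $\mathcal D$ by $C\lambda$.

For $z\in\mathbb B$, let $\psi(\tau,z)$, $\tau\in[0,1]$, be the integral curve of $B_z=\sum_jz_jA_j^\delta$ starting at $(t,x)$. Its time coordinate is $t+\tau\delta^2z_0$ and its spatial speed is at most $C\lambda$, so it stays in $\mathcal D$. Its derivatives in $z$ of each order are uniformly bounded. Set $\Theta=\psi(1,\cdot)$.

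Define matrices $\Gamma(\tau,z)$ and $\mathsf M(\tau,z)$ by
$$
\Gamma_{kj}=\sum_iz_i\,\alpha_{ij}^{\delta,k}(\psi),\qquad \partial_\tau\mathsf M=\mathrm{Id}-\Gamma\mathsf M,\qquad \mathsf M(0,z)=0,
$$
and put $J_j=\sum_k\mathsf M_{kj}A_k^\delta(\psi)$. The identity $(DA_k^\delta)B_z=[B_z,A_k^\delta]+(DB_z)A_k^\delta$ yields
$$
\partial_\tau J_j=\sum_k(\partial_\tau\mathsf M+\Gamma\mathsf M)_{kj}A_k^\delta(\psi)+DB_z(\psi)J_j=A_j^\delta(\psi)+DB_z(\psi)J_j .
$$
This is the variational equation for $\partial_{z_j}\psi$, with the same initial value $0$. Therefore
$$
\partial_{z_j}\Theta(z)=\sum_k\mathsf M_{kj}(1,z)\,A_k^\delta(\Theta(z)). \tag{7}
$$

The bounds above give $\|\Gamma(\tau,\cdot)-\operatorname{ad}(\cdot)\|_{C^\ell(\mathbb B)}\le C_\ell\lambda$. Differentiating the linear equation for $\mathsf M$ and applying Gronwall's lemma, we obtain $\|\mathsf M(1,\cdot)-\bar{\mathsf M}\|_{C^\ell(\mathbb B)}\le C_\ell\lambda$. As $\det\bar{\mathsf M}=1$, the matrix $\mathsf M(1,z)$ has a uniformly bounded inverse for small $\lambda$. The fields $\tilde A_i(z)=\mathsf M(1,z)^{-1}e_i$ then satisfy the estimate in (6), and (7) gives the identity in (6). ∎

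We also need the uniform form of Hörmander's theorem [13]. The following statement is the parameter-dependent subelliptic estimate of Colin de Verdière, Hillairet and Trélat [4, Theorem B.1], combined with the Sobolev embedding.

**Lemma 3.4 (Uniform hypoellipticity).** *Let $\mathcal K$ be a set of tuples $(B_0,\dots,B_m)$ of smooth vector fields on $\mathbb B$ that is compact in the $C^\infty$-topology. Suppose that, for every tuple, the brackets of length at most $s$ span $\mathbb R^{r+1}$ at every point. Then for each $\ell$ there is $C$ such that*
$$
\|v\|_{C^\ell(\frac12\mathbb B)}\le C\sup_{\mathbb B}|v|
$$
*for every tuple in $\mathcal K$ and every smooth solution of $(B_0+\frac12\sum_{i\ge1}B_i^2)v=0$ on $\mathbb B$.*

*Proof of Theorem 3.1.* Let $\mathcal K$ be the closure of the set of tuples $(\tilde A_0,\dots,\tilde A_m)$ obtained from Lemma 3.3 with $\lambda\le c_0$. It is compact by (6) and the Arzelà–Ascoli theorem. For small $c_0$, all its members are so close to $(\bar A_0,\dots,\bar A_m)$ in $C^s$ that they satisfy the bracket condition.

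By (6), the function $v=u\circ\Theta$ satisfies
$$
\Bigl(\tilde A_0+\tfrac12\sum_{i\ge1}\tilde A_i^2\Bigr)v=\delta^2(\mathcal Lu)\circ\Theta=0,\qquad \tilde A_Iv(0)=\delta^{\|I\|}A_Iu(t,x).
$$
Lemma 3.4 and (6) bound $|\tilde A_Iv(0)|$ by $C_I\sup_{\mathbb B}|v|\le C_I\sup_{\mathcal D}|u|$. ∎

## 4. Weak convergence of the Taylor cubature method

Fix $q\in\mathbb N$. For a piecewise linear path $\omega:[0,1]\to\mathbb R^m$ with $\omega(0)=0$, put $\omega^0(\tau)=\tau$ and
$$
S^I(\omega)=\int_{0<\tau_1<\dots<\tau_k<1}d\omega^{i_1}(\tau_1)\cdots d\omega^{i_k}(\tau_k).
$$
Let $S^I(W)$ be the corresponding Stratonovich integral of Brownian motion. A *cubature formula of degree $2q+1$* is a random such path $\omega$, with finitely many possible values, for which
$$
\mathbb ES^I(\omega)=\mathbb ES^I(W)\qquad\text{whenever }\|I\|\le2q+1. \tag{8}
$$

**Lemma 4.1 (Existence of cubature formulas; cf. [21]).** *A cubature formula of degree $2q+1$ exists for every $q$.*

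A proof is included in the Appendix. For $q=1$ one can take $\omega(\tau)=\tau\zeta$ with $\zeta$ uniform on $\{-1,1\}^m$.

Fix a cubature formula and a partition $0=s_0<\dots<s_J=1$ on whose intervals all its paths are linear. For a step size $\Delta>0$, define the polynomial vector fields
$$
U_j=\Delta(s_j-s_{j-1})V_0+\sqrt\Delta\sum_{i=1}^m\bigl(\omega^i(s_j)-\omega^i(s_{j-1})\bigr)V_i,\qquad 1\le j\le J.
$$
Let $\mathsf T_n(U)(x)$ be the value at time $1$ of the degree $n$ Taylor polynomial of the solution of $y'=U(y)$, $y(0)=x$. Let $\Pi_n$ be the coordinatewise projection onto $[-n,n]^d$, and put
$$
\Psi_{n,\Delta}(\cdot,\omega)=\Pi_n\circ\mathsf T_n(U_J)\circ\dots\circ\mathsf T_n(U_1).
$$
Given step sizes $\Delta_1,\dots,\Delta_K$ with sum $T$, the *Taylor cubature method* is
$$
Y_0=\xi,\qquad Y_k=\Psi_{n,\Delta_k}(Y_{k-1},\omega_k), \tag{9}
$$
where the $\omega_k$ are independent copies of $\omega$, independent of $\xi$.

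One step costs $O(n^2)$. Indeed, if $y_k$ denotes the $k$th Taylor coefficient of $y$, then $(k+1)y_{k+1}$ is the $k$th coefficient of $U(y)$. If the coefficients of the finitely many monomials in $y$ are stored, each new coefficient takes $O(n)$ operations by Cauchy products.

**Theorem 4.2 (Weak convergence of arbitrary order).** *Suppose that (2) holds and that $\varphi:\mathbb R^d\to\mathbb R$ is smooth with polynomially growing derivatives. There is $\beta<\infty$ such that, for each $\theta\in(0,1]$ and some $C=C(\theta)$, the method (9) with $N$ equal steps satisfies*
$$
|\mathbb E\varphi(X_T)-\mathbb E\varphi(Y_N)|\le C\,n^\beta N^{-q}\qquad\text{whenever }N^\theta\le n\le N.
$$

With $n=\lceil N^\theta\rceil$ and $\theta$ small, this gives weak order $q-\varepsilon$ at cost $O(N^{1+\varepsilon})$. We prepare the proof with two lemmas that are also used in Section 5.

### 4.1. A truncated equation

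In Sections 4 and 5, all steps satisfy $\Delta\le2T/n$. We assume that $n$ exceeds a fixed threshold, since smaller $n$ can be absorbed into the constants of the theorems. Constants $C$ never depend on $n$, on the time grid or on the starting point of a step.

Put
$$
R=n^{1/(4\kappa)},\qquad \pi_n=\mathbb P[\|X\|>R].
$$
Fix a smooth compactly supported $\chi:\mathbb R^d\to[0,1]$ with $\chi=1$ on $\{|x|\le5\}$, and set $\hat V_i=\chi(\cdot/R)V_i$. Then
$$
\|\hat V_i\|_{C^\ell}\le C_\ell R^\kappa=C_\ell\,n^{1/4}. \tag{10}
$$
Let $\hat X$ solve the Stratonovich equation with fields $\hat V_i$ and initial value $\xi$, and let $(P_t)_{t\ge0}$ be its semigroup. On the event $\{\|X\|\le R\}$ we have $\hat X=X$ on $[0,T]$.

Let $\Phi_\Delta(\cdot,\omega)$ be the composition of the exact time-one flows of $\chi(\cdot/R)U_1,\dots,\chi(\cdot/R)U_J$, applied in this order. We compare (9) with the chain
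$$
Z_0=\xi,\qquad Z_k=\Phi_{\Delta_k}(Z_{k-1},\omega_k).
$$
Each of these $J$ fields has $C^2$-norm at most $C\sqrt\Delta\,n^{1/4}\le Cn^{-1/4}$. Hence the trajectory of one step stays within distance $1$ of its starting point, and
$$
\Bigl\|\Phi_\Delta(\cdot,\omega)-\mathrm{id}-\sqrt\Delta\sum_{i\ge1}\omega^i(1)\hat V_i\Bigr\|_{C^1}\le C\Delta\sqrt n. \tag{11}
$$
Note that $\mathbb E\omega^i(1)=0$ for $i\ge1$ by (8).

**Lemma 4.3 (Local error).** *Let $g\in C_b^\infty(\mathbb R^d)$ and $u(t,x)=P_{t_*-t}g(x)$ for $t\le t_*$. Let $|x|\le3R$ and $\varrho:=t_*-t-\Delta\ge0$, and put*
$$
\mathcal E=|\mathbb E\,u(t+\Delta,\Phi_\Delta(x,\omega))-u(t,x)|.
$$
*Then:*

*(a) $\mathcal E\le C(\Delta\sqrt n)^{q+1}\|g\|_{C^{2q+3}}$.*

*(b) If $\Delta\le\varrho\le n^{-1/2}$, then $\mathcal E\le C(\Delta/\varrho)^{q+1}\sup|g|$.*

*Proof.* The function $u$ is smooth and satisfies $\mathcal Lu=0$ wherever the space variable has norm at most $5R$. The space-time trajectory of the step lies in $\mathcal R=[t,t+\Delta]\times\{|y|\le4R\}$. Iterating the fundamental theorem of calculus along it gives
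$$
\Bigl|u(t+\Delta,\Phi_\Delta(x,\omega))-\sum_{\|I\|\le2q+1}\Delta^{\|I\|/2}S^I(\omega)A_Iu(t,x)\Bigr|
\le C\sum_{\|I\|\in\{2q+2,\,2q+3\}}\Delta^{\|I\|/2}\sup_{\mathcal R}|A_Iu|. \tag{12}
$$
The number $\mathbb ES^I(W)$ is the coefficient of $e_{i_1}\cdots e_{i_k}$ in the formal series $\exp(e_0+\frac12\sum_{i\ge1}e_i^2)$; see [21]. By (8), the sum on the left therefore has mean
$$
\sum_{k=0}^q\frac{\Delta^k}{k!}\mathcal L^ku(t,x)=u(t,x).
$$
Thus $\mathcal E$ is bounded by the right-hand side of (12).

Put $c_1=\min(\frac12,c_0^24^{-2\kappa})$. For (b), apply Theorem 3.1 at each point of $\mathcal R$, with radius $4R$ and $\delta^2=c_1\varrho$.

For (a), it suffices to show that on $\mathcal R$
$$
|A_Iu|\le Cn^{\|I\|/4}\|g\|_{C^{\|I\|}}. \tag{13}
$$
At times before $t_*-n^{-1/2}$, this is Theorem 3.1 with $\delta^2=c_1n^{-1/2}$. On the remaining interval, rescale time by $\sqrt n$. The resulting fields $n^{-1/2}\hat V_0$ and $n^{-1/4}\hat V_i$ are bounded in every $C^\ell$ by (10), and the interval now has length $1$. The classical moment bounds for derivatives of stochastic flows give $\|P_\tau g\|_{C^\ell}\le C_\ell\|g\|_{C^\ell}$ for $\tau\le n^{-1/2}$. Expressing time derivatives through the Kolmogorov equation yields (13). ∎

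**Lemma 4.4 (The Taylor errors are negligible).**
$$
\mathbb E\Bigl[\mathbf 1_{\{\max_{k\le K}|Z_k|\le3R\}}\min\Bigl(1,\max_{k\le K}|Y_k-Z_k|\Bigr)\Bigr]\le CK^22^{-n/2}.
$$

*Proof.* Let $|x|\le5R$. On the complex ball of radius $1$ about $x$ we have $|U_j|\le Cn^{-1/4}\le\frac14$. The solution of $y'=U_j(y)$, $y(0)=x$, is therefore holomorphic near the closed disc of radius $2$, and $|y-x|\le1$ on that disc. Cauchy's estimates give $|\mathsf T_n(U_j)(x)-y(1)|\le2^{-n}$.

If a step starts in $\{|x|\le4R\}$, all its exact and approximate intermediate points lie in $\{|x|\le5R\}$. There both the cutoff and $\Pi_n$ are inactive. The truncated flows have Lipschitz constant at most $2$, so
$$
|\Psi_{n,\Delta}(x,\omega)-\Phi_\Delta(x,\omega)|\le C2^{-n}\qquad(|x|\le4R). \tag{14}
$$
Next, (10), (11) and $\mathbb E\omega^i(1)=0$ imply $\mathbb E|D\Phi_\Delta(x,\omega)v|^2\le(1+C\Delta\sqrt n)|v|^2$ for all $x$ and $v$. Integration along segments gives
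$$
\|\Phi_\Delta(x,\omega)-\Phi_\Delta(y,\omega)\|_{L^2}\le(1+C\Delta\sqrt n)|x-y|. \tag{15}
$$

Let $\nu=\inf\{k:|Y_k|>4R\}$ and $a_k=\|\mathbf 1_{\{\nu\ge k\}}(Y_k-Z_k)\|_{L^2}$. The path $\omega_k$ is independent of the triple $(\mathbf 1_{\{\nu\ge k\}},Y_{k-1},Z_{k-1})$. Hence (14) and (15) give
$$
a_k\le(1+C\Delta_k\sqrt n)\,a_{k-1}+C2^{-n},\qquad a_0=0,
$$
and so $a_k\le CK2^{-n}e^{C\sqrt n}\le CK2^{-n/2}$.

The random variable in the lemma is at most $\sum_{k\le K}\mathbf 1_{\{\nu\ge k\}}|Y_k-Z_k|$. Indeed, if $\nu\le K$ and $|Z_\nu|\le3R$, the term $k=\nu$ already exceeds $1$. Summing the bounds on $a_k$ proves the claim. ∎

The proof uses $\Psi_{n,\Delta}$ only through (14). It therefore also tolerates a rounding error of size $2^{-n}$ in every step.

### 4.2. Proof of Theorem 4.2

Let $\Delta=T/N$, $\epsilon_N=n^{(q+1)/2}N^{-q}$ and $\tau=\inf\{k:|Z_k|>2R\}$. For $g\in C_b^\infty$ and $k\le N$, summing Lemma 4.3(a) with $t_*=k\Delta$ over the steps before $\tau\wedge k$ gives
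$$
\bigl|\mathbb E\bigl[(P_{(k-\tau\wedge k)\Delta}\,g)(Z_{\tau\wedge k})\bigr]-\mathbb Eg(\hat X_{k\Delta})\bigr|\le C\epsilon_N\|g\|_{C^{2q+3}}. \tag{16}
$$

We first bound the exit probability. Choose $g$ with values in $[0,1]$, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge2R$, and with $\|g\|_{C^{2q+3}}\le C$. By (10), the generator of $\hat X$ applied to $g$ is $O(\sqrt n)$. So there is $c_2>0$ such that $P_tg(x)\ge\frac12$ for $|x|\ge2R$ and $t\le c_2n^{-1/2}$. Since $\mathbb Eg(\hat X_{k\Delta})\le\pi_n$, inequality (16) yields
$$
\mathbb P\bigl[0\le(k-\tau)\Delta\le c_2n^{-1/2}\bigr]\le2\pi_n+C\epsilon_N .
$$
The event $\{\tau\le N\}$ is covered by $O(\sqrt n)$ such events, so
$$
\mathbb P[\tau\le N]\le C\sqrt n\,(\pi_n+\epsilon_N). \tag{17}
$$

Now take $g=\chi(\cdot/R)\varphi$. Choose $\beta_1$ so that $Cn^{\beta_1}$ bounds $\|g\|_{C^{2q+3}}$, and also bounds $|\varphi|$ and $|\nabla\varphi|$ on $[-n,n]^d$. By (16) with $k=N$,
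$$
\bigl|\mathbb E[\mathbf 1_{\{\tau>N\}}\varphi(Z_N)]-\mathbb Eg(\hat X_T)\bigr|\le Cn^{\beta_1}\bigl(\epsilon_N+\mathbb P[\tau\le N]\bigr).
$$
By Lemma 4.4,
$$
\bigl|\mathbb E\varphi(Y_N)-\mathbb E[\mathbf 1_{\{\tau>N\}}\varphi(Z_N)]\bigr|\le Cn^{\beta_1}\bigl(\mathbb P[\tau\le N]+N^22^{-n/2}\bigr).
$$
Finally, (2) and the Cauchy–Schwarz inequality give $|\mathbb Eg(\hat X_T)-\mathbb E\varphi(X_T)|\le Cn^{\beta_1}\sqrt{\pi_n}$.

Because of (2) and $n\ge N^\theta$, both $\pi_n$ and $N^22^{-n/2}$ decay faster than every power of $N$. Together with (17), this proves the theorem with $\beta=\beta_1+q/2+1$. ∎

## 5. Convergence of the Taylor cubature method in Wasserstein distance

Lemma 4.3(b) requires no regularity of $g$. To exploit it, we let the steps decrease geometrically towards each observation time.

For integers $M\ge n\ge2$, put $h=T/M$ and
$$
\gamma=\frac1{(1+1/n)^{n^2}-1}\le2^{1-n},\qquad \Delta_i=\frac{\gamma h}{n}\Bigl(1+\frac1n\Bigr)^{n^2-i}\quad(1\le i\le n^2).
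$$
These steps satisfy
$$
\Delta_1+\dots+\Delta_{n^2}=h,\qquad (1+\gamma)h-(\Delta_1+\dots+\Delta_i)=n\Delta_i. \tag{18}
$$
Run (9) with $M$ consecutive copies of this block of steps, and record
$$
\mathbf Y^{M,n}=(Y_0,Y_{n^2},\dots,Y_{Mn^2}).
$$
The cost is $O(Mn^4)$. We compare this vector with $\mathbf X^M=(X_0,X_h,\dots,X_{Mh})$. On $(\mathbb R^d)^{M+1}$ we use the metric $\rho(\mathbf x,\mathbf y)=\min(1,\max_j|x_j-y_j|)$. We write $\mathcal W$ for the associated Wasserstein distance, that is, the minimum of $\mathbb E\rho$ over all couplings.

**Theorem 5.1 (Simulation on a grid).** *Whether or not (2) holds, there is $C$ such that for all $M\ge n\ge2$,*
$$
\mathcal W(\mathbf X^M,\mathbf Y^{M,n})\le C\Bigl(\mathbb P\bigl[\|X\|>n^{1/(4\kappa)}\bigr]+Mn^{1-q}\Bigr).
$$
*The exponent $\kappa$ is that of Theorem 3.1 and does not depend on $q$.*

We first treat one block. Let $Q(x,\cdot)$ be the law of $Z_{n^2}$ when $Z_0=x$.

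**Lemma 5.2 (One block).** *(a) For every starting point $x$,*
$$
\mathbb P\Bigl[\max_{i\le n^2}|Z_i-x|>1\Bigr]\le Ce^{-\sqrt n/C}.
$$
*(b) For $|x|\le2R$ and every Borel function $g:\mathbb R^d\to[0,1]$,*
$$
|QP_{\gamma h}g(x)-P_{(1+\gamma)h}g(x)|\le Cn^{1-q}.
$$

*Proof.* (a) By (11), $Z_i-x$ is a martingale plus a remainder of norm at most $Ch\sqrt n\le C/\sqrt n\le\frac12$. The martingale increments are bounded by $C\sqrt{\Delta_i}\,n^{1/4}$, and the squares of these bounds sum to at most $C/\sqrt n$. The maximal Azuma–Hoeffding inequality gives the claim.

(b) Smooth functions determine the total variation distance, so we may assume $g\in C_b^\infty$. Use $t_*=(1+\gamma)h$ in Lemma 4.3. By (18), in step $i$ we have $\varrho=n\Delta_i\le2T/n\le n^{-1/2}$. Part (b) of that lemma bounds the error of the step by $Cn^{-q-1}$, provided $|Z_{i-1}|\le3R$. Sum over the at most $n^2$ steps up to the first exit from this ball. Since $0\le u\le1$ and $R\ge1$, removing the stopping changes the expectation by at most the probability in (a). ∎

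*Proof of Theorem 5.1.* We may assume $M\le n^q$, since $\mathcal W\le1$. Put $\epsilon=\pi_n+Mn^{1-q}$. Let $\mathbf H=(H_0,\dots,H_M)$ be the Markov chain with $H_0=\xi$ whose kernel is $Q$ on $\{|x|\le2R\}$ and $P_h$ elsewhere. For this kernel, the inequality of Lemma 5.2(b) holds at every $x$.

*Step 1: comparison of $\mathbf H$ and $\mathbf X^M$.* Let $G$ be $[0,1]$-valued and $1$-Lipschitz with respect to $\rho$. Write $\hat X^y$ for the truncated diffusion started at $y$ and driven by noise independent of $\mathbf H$. For $0\le j\le M$ set
$$
E_j=\mathbb E\,G\bigl(H_0,\dots,H_j,\hat X^{H_j}_{(1+\gamma)h},\dots,\hat X^{H_j}_{(M-j+\gamma)h}\bigr).
$$
For $j<M$, condition on $H_0,\dots,H_j$ and apply Lemma 5.2(b) to
$$
g(y)=\mathbb E\,G\bigl(x_0,\dots,x_j,y,\hat X^y_h,\dots,\hat X^y_{(M-j-1)h}\bigr),
$$
where $(x_0,\dots,x_j)$ are the conditioned values. By the Markov property, $E_j$ differs by at most $Cn^{1-q}$ from
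$$
\mathbb E\,G\bigl(H_0,\dots,H_j,\hat X^{H_{j+1}}_{\gamma h},\hat X^{H_{j+1}}_{(1+\gamma)h},\dots,\hat X^{H_{j+1}}_{(M-j-1+\gamma)h}\bigr).
$$
This becomes $E_{j+1}$ when the single entry $\hat X^{H_{j+1}}_{\gamma h}$ is replaced by $H_{j+1}$. By (10),
$$
\sup_y\mathbb E|\hat X^y_{\gamma h}-y|\le C\sqrt{n\gamma}\le Cn^{1-q}. \tag{19}
$$
Hence $|E_j-E_{j+1}|\le Cn^{1-q}$.

We have $E_M=\mathbb EG(\mathbf H)$. By (19), $E_0$ differs from $\mathbb EG(\hat X_0,\hat X_h,\dots,\hat X_{Mh})$ by at most $CMn^{1-q}$, and the latter differs from $\mathbb EG(\mathbf X^M)$ by at most $\pi_n$. Thus
$$
|\mathbb EG(\mathbf H)-\mathbb EG(\mathbf X^M)|\le C\epsilon. \tag{20}
$$
Every function that is $1$-Lipschitz for $\rho$ takes values in $[0,1]$ after adding a constant. Kantorovich–Rubinstein duality therefore gives $\mathcal W(\mathbf H,\mathbf X^M)\le C\epsilon$.

*Step 2: comparison of $\mathbf H$ and $\mathbf Y^{M,n}$.* Choosing $G(\mathbf x)=\min(1,(\max_j|x_j|-R)^+)$ in (20) shows that
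$$
\mathbb P\Bigl[\max_j|H_j|>2R\Bigr]\le C\epsilon .
$$
The chains $\mathbf H$ and $\mathbf Z=(Z_{jn^2})_{j\le M}$ can be coupled to agree up to and including their first exit from $\{|x|\le2R\}$. Consequently $\mathcal W(\mathbf H,\mathbf Z)\le C\epsilon$. Using Lemma 5.2(a) on each block, we also get
$$
\mathbb P\Bigl[\max_{k\le Mn^2}|Z_k|>3R\Bigr]\le C\epsilon+CMe^{-\sqrt n/C}\le C\epsilon .
$$
Lemma 4.4 with $K=Mn^2\le n^{q+2}$ now gives $\mathcal W(\mathbf Z,\mathbf Y^{M,n})\le C\epsilon$. The triangle inequality finishes the proof. ∎

**Corollary 5.3 (Sampling the terminal value).** *Measure accuracy by the Wasserstein distance for the metric $\min(1,|x-y|)$.*

*(a) If $\mathbb E\|X\|^p<\infty$ for a single $p>0$, then $X_T$ can be sampled to accuracy $\epsilon$ at a cost polynomial in $1/\epsilon$.*

*(b) Under (2), the cost can be made $O(\epsilon^{-\eta})$ for every $\eta>0$.*

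*Proof.* Take $M=n$, so that the cost is $O(n^5)$. For (a), Theorem 5.1 with $q=3$ and Markov's inequality give accuracy $O(n^{-\min(1,\,p/(4\kappa))})$. For (b), they give accuracy $O(n^{2-q})$ for every $q$. ∎

## 6. Convergence of the multilevel Monte Carlo Taylor cubature method

Fix $\theta\in(0,\frac12)$. For $N=2^L$ with $L\in\mathbb N$, put $l_0=\lceil\theta L\rceil$ and $n=2^{l_0}$, so that $N^\theta\le n\le\min(2N^\theta,N)$. Let $\mathcal I_l$ denote piecewise linear interpolation at the points $jT2^{-l}$, and set
$$
f_{l_0}=f\circ\mathcal I_{l_0},\qquad f_l=f\circ\mathcal I_l-f\circ\mathcal I_{l-1}\quad(l_0<l\le L).
$$
Let $\bar Y^{l,k}$ be independent random polygons, where $\bar Y^{l,k}$ interpolates a copy of $\mathbf Y^{2^l,n}$. The estimator is
$$
\mathcal A_N=\sum_{l=l_0}^{L}\frac{2^l}{N}\sum_{k=1}^{N/2^l}f_l(\bar Y^{l,k}). \tag{21}
$$
Both terms of each difference are thus evaluated on the same simulated path.

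**Theorem 6.1 (Main result: strong and almost sure convergence of the multilevel estimator).** *Let $\mu$ and $\sigma$ be polynomial, and suppose that (2) and (3) hold. Let $p\ge2$, and use a cubature formula of degree $2q+1$ with*
$$
q\ge1+\frac{1+2p(c+2)}{\theta}.
$$
*Then there is $C$ such that, for all $N\in\{2,4,8,\dots\}$,*
$$
\operatorname{cost}(\mathcal A_N)\le CN^{1+4\theta}\log_2N,\qquad \|\mathcal A_N-\mathbb Ef(X)\|_{L^p}\le CN^{-1/2+\theta}.
$$
*Moreover, $\sup_NN^{1/2-2\theta}|\mathcal A_N-\mathbb Ef(X)|<\infty$ almost surely.*

The choice $\theta\le\varepsilon/5$ gives (4).

*Proof.* One sample on level $l$ costs $O(2^ln^4)$. Each level therefore costs $O(Nn^4)$, which proves the cost bound.

*Step 1: replacement by exact paths.* Use Theorem 5.1 to couple each $\bar Y^{l,k}$ with the grid values of a copy $X^{l,k}$ of $X$. Fill in the rest of $X^{l,k}$ from its conditional law, and do this independently for all $(l,k)$. The law of $\mathcal A_N$ is unchanged.

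Fix one such pair, drop its superscripts, and put
$$
\rho=\min\bigl(1,\|\bar Y-\mathcal I_lX\|\bigr),\qquad \Lambda=1+\|X\|+\|\bar Y\|.
$$
By (2) and the choice of $q$,
$$
\mathbb E\rho\le C(\pi_n+Nn^{1-q})\le CN^{-2p(c+2)}.
$$
The interpolation operators are contractions, $\mathcal I_{l-1}\mathcal I_l=\mathcal I_{l-1}$, and $\|\bar Y-\mathcal I_lX\|\le\Lambda\rho$. Hence (3) gives $|f_l(\bar Y)-f_l(X)|\le C\Lambda^{c+1}\rho$. The projection in (9) ensures $\|\bar Y\|\le|\bar Y_0|+\sqrt d\,n$. By Hölder's inequality and $\rho\le1$,
$$
\|f_l(\bar Y)-f_l(X)\|_{L^p}\le Cn^{c+1}(\mathbb E\rho)^{1/(2p)}\le C/N .
$$
Let $\mathcal A_N^*$ denote (21) with $X^{l,k}$ in place of $\bar Y^{l,k}$. Summing over the levels, we obtain
$$
\|\mathcal A_N-\mathcal A_N^*\|_{L^p}\le CL/N. \tag{22}
$$

*Step 2: the error for exact paths.* The coefficients grow polynomially, so (2) and the Burkholder–Davis–Gundy inequality give $\|X_t-X_{t'}\|_{L^a}\le C_a|t-t'|^{1/2}$ for all $a<\infty$. By Kolmogorov's criterion, the Hölder norm of $X$ with exponent $\frac12-\theta$ has all moments. With (3), this yields
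$$
\|f(X)-f(\mathcal I_lX)\|_{L^p}\le C2^{-l(1/2-\theta)}.
$$
Since $\mathbb E\mathcal A_N^*=\mathbb Ef(\mathcal I_LX)$, the bias of $\mathcal A_N^*$ is at most $CN^{-1/2+\theta}$.

Furthermore, $\|f_{l_0}(X)\|_{L^p}\le C$ and $\|f_l(X)\|_{L^p}\le C2^{-l(1/2-\theta)}$ for $l>l_0$. The Marcinkiewicz–Zygmund inequality, applied on each level, gives
$$
\|\mathcal A_N^*-\mathbb E\mathcal A_N^*\|_{L^p}\le C\sqrt{\frac nN}+C\sum_{l=l_0+1}^L\sqrt{\frac{2^l}N}\;2^{-l(1/2-\theta)}\le CN^{-1/2+\theta}.
$$
Together with (22), this proves the $L^p$-bound.

By Markov's inequality, the error exceeds $N^{-1/2+2\theta}$ with probability at most $CN^{-p\theta}$. These probabilities are summable over $N=2^L$, and the Borel–Cantelli lemma gives the last assertion. ∎

Many non-polynomial equations become polynomial when variables are added.

**Corollary 6.2 (Non-polynomial coefficients).** *Let $\mathcal O\subset\mathbb R^d$ be open and let $g:\mathcal O\to\mathbb R^k$ be smooth. Suppose that the entries of $\mu$, $\sigma$ and $Dg$ are polynomials in $(x,g(x))$ on $\mathcal O$. Let $X$ be an $\mathcal O$-valued solution of (1) such that $\|X\|+\|g(X)\|$ has all moments. Then (4) holds for every $f$ satisfying (3), where a draw of $(\xi,g(\xi))$ counts as one operation.*

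*Proof.* By the chain rule, the entries of $D^2g$ are also polynomials in $(x,g(x))$. Itô's formula shows that $(X,g(X))$ solves a polynomial SDE on $\mathbb R^{d+k}$, and this solution satisfies (2). Apply Theorem 6.1. ∎

The components of $g$ may include sines and cosines, $\tanh x_i$ and $(1+|x|^2)^{-1}$. These are bounded and add no moment condition. They may also include inverse distances between particles, as in Coulomb or Lennard-Jones dynamics, provided that the required moments are finite.

## Appendix: Proof of Lemma 4.1

Let $S=(S^I)_{\|I\|\le2q+1}$, and let $\mathcal S$ be the set of values of $S$ on piecewise linear paths starting at $0$. The vector $S(W)$ is integrable and is the time-one value of a triangular linear Stratonovich system. By the Stroock–Varadhan support theorem (see [8]), the support of its law is $\overline{\mathcal S}$.

The mean $\mathbb ES(W)$ lies in the closed convex hull of $\mathcal S$. If it were on the relative boundary, there would be an affine function that is nonnegative on $\mathcal S$, not identically zero on $\mathcal S$, and zero at the mean. This function would vanish almost surely at $S(W)$, and hence on $\overline{\mathcal S}$, a contradiction.

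So the mean lies in the relative interior of the closed convex hull, which is contained in the convex hull of $\mathcal S$. It is therefore a finite convex combination of points of $\mathcal S$. The corresponding paths and weights satisfy (8). ∎

## References

[1] I. Androulidakis, O. Mohsen and R. Yuncken. A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer–Nourrigat conjecture. arXiv:2201.12060.

[2] D. Belomestny and T. Nagapetyan. Multilevel path simulation for weak approximation schemes. arXiv:1406.2581.

[3] O. Bournez, D. S. Graça and A. Pouly. On the complexity of solving initial value problems. *Proc. ISSAC* (2012).

[4] Y. Colin de Verdière, L. Hillairet and E. Trélat. Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results. *Ann. H. Lebesgue* 4 (2021), 897–971; arXiv:2004.06461.

[5] J. Creutzig, S. Dereich, T. Müller-Gronbach and K. Ritter. Infinite-dimensional quadrature and approximation of distributions. *Found. Comput. Math.* 9 (2009).

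[6] L. Dai and X. Wang. Higher order numerical methods for SDEs without globally monotone coefficients. arXiv:2410.04697.

[7] A. M. Davie. Pathwise approximation of stochastic differential equations using coupling. Preprint (2014).

[8] P. K. Friz and N. B. Victoir. *Multidimensional Stochastic Processes as Rough Paths.* Cambridge Univ. Press (2010).

[9] M. B. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.* 56 (2008).

[10] M. B. Giles and Y. Xia. Multilevel Monte Carlo for exponential Lévy models. *Finance Stoch.* 21 (2017).

[11] M. Hairer, M. Hutzenthaler and A. Jentzen. Loss of regularity for Kolmogorov equations. *Ann. Probab.* 43 (2015), 468–527.

[12] S. Heinrich. Multilevel Monte Carlo methods. In *Large-Scale Scientific Computing*, Springer (2001).

[13] L. Hörmander. Hypoelliptic second order differential equations. *Acta Math.* 119 (1967).

[14] M. Hutzenthaler and A. Jentzen. Numerical approximations of stochastic differential equations with non-globally Lipschitz continuous coefficients. *Mem. Amer. Math. Soc.* 236 (2015).

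[15] M. Hutzenthaler and A. Jentzen. On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with non-globally monotone coefficients. *Ann. Probab.* 48 (2020).

[16] M. Hutzenthaler, A. Jentzen and P. E. Kloeden. Divergence of the multilevel Monte Carlo Euler method for nonlinear stochastic differential equations. *Ann. Appl. Probab.* 23 (2013), 1913–1966.

[17] T. Johnston. Ignoring blow-ups for approximations. arXiv:2611.08208.

[18] S. Kusuoka. Approximation of expectation of diffusion processes based on Lie algebra and Malliavin calculus. *Adv. Math. Econ.* 6 (2004).

[19] S. Kusuoka. Malliavin calculus revisited. *J. Math. Sci. Univ. Tokyo* 10 (2003).

[20] S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, III. *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 34 (1987).

[21] T. Lyons and N. Victoir. Cubature on Wiener space. *Proc. R. Soc. Lond. A* 460 (2004), 169–198.

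[22] G. N. Milstein and M. V. Tretyakov. Numerical integration of stochastic differential equations with nonglobally Lipschitz coefficients. *SIAM J. Numer. Anal.* 43 (2005).

[23] T. Müller-Gronbach and L. Yaroslavtseva. On hard quadrature problems for marginal distributions of SDEs with bounded smooth coefficients. arXiv:1603.08686.

[24] T. Müller-Gronbach and L. Yaroslavtseva. A note on strong approximation of SDEs with smooth coefficients that have at most linearly growing derivatives. arXiv:1707.08818.

[25] A. Nagel, E. M. Stein and S. Wainger. Balls and metrics defined by vector fields I: Basic properties. *Acta Math.* 155 (1985).

[26] L. P. Rothschild and E. M. Stein. Hypoelliptic differential operators and nilpotent groups. *Acta Math.* 137 (1976).

[27] B. Street. Multi-parameter Carnot–Carathéodory balls and the theorem of Frobenius. *Rev. Mat. Iberoam.* 27 (2011).
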